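# Model-checking lock-sharing systems with joins and write-once variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mascle, Muscholl and Walukiewicz proved that checking regular properties of fair runs is Exptime-complete for pushdown threads that create threads and locks and use locks in a nested way. They asked whether joins, or some form of shared state, can be added. We add both at no cost in complexity. Threads may create and pass around thread handles and write-once variables, and may wait for them anywhere, including inside critical sections. Writes must obey a nesting condition, which joins satisfy automatically and without which the problem is undecidable.

For inputs of size $n$ with $k$ variables per thread, we reduce verification to a single parity game in time $2^{O(k\log k)}n^{O(1)}$. With the recent polynomial algorithm for parity games, this bounds the total running time for any number of priorities. We also prove, without any complexity assumption, that the dependence $2^{\Theta(k\log k)}$ is optimal, already in the original model.

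## 1 Introduction

Concurrent programs rarely synchronize through locks alone. A thread that starts a task usually waits later for it to terminate or to deliver a result. Such waiting interacts with locking: a thread may wait, while holding a lock, for a task that needs the same lock.

The *dynamic lock-sharing systems* (DLSS) of Mascle, Muscholl and Walukiewicz [12] consist of pushdown threads that spawn threads, create locks, and pass locks to their children. The main theorem of [12] concerns nested locking. It states that the existence of a fair run satisfying a regular tree property is Exptime-complete, and is in Ptime when both the arity of the system and the number of priorities of the property are fixed. That paper ends with two questions: can one treat joins, and can one add some shared state while keeping the pushdown case decidable?

We answer both with one primitive. A *cell* is a dynamically created shared variable that is written at most once and whose readers block until it is written. Cells are also known as promises, and a thread handle is a cell written on termination. We require that every lock acquired on the way from the creation of a cell to its write is released on that way too. Reads are unrestricted.

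For this larger model we prove Exptime-completeness, remove the bound on priorities from the polynomial case, and determine the optimal dependence on the arity. We also show that neither nesting condition can be dropped, even for threads that make boundedly many steps.

*Outline of the paper.* As in [12], a run is represented by its limit tree, and the question is which trees can be scheduled. Without joins, a critical section can be executed by its owner without interruption. This fails once the owner can wait for other threads. We attach to each critical section a *body*, which contains events of several threads, and show that bodies can be executed without interruption. It follows that four evidently necessary kinds of precedence constraints are also sufficient (Lemma 7).

We then route these constraints along the tree with $O(k)$ wires per node, so that a Büchi automaton of size $2^{O(k\log k)}$ can check them (Proposition 10). Finally, the stacks are eliminated by a polynomial reduction to parity games (Proposition 11). For the lower bound, we store $\Theta(k\log k)$ bits in the order in which $k$ locks are acquired for the last time.

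*Related work.* Nested locking was shown to yield decidability by Kahlon, Ivančić and Gupta [7]. Lammich, Müller-Olm and Wenner [10] combined it with dynamic pushdown networks [1] and introduced the tree view of runs. Song and Touili [14] check single-indexed LTL for such networks. These works have a fixed set of locks and no joins.

The closest results with joins concern reachability. Gawlitza et al. [5] treat a fixed set of locks. Yasukata, Tsukada and Kobayashi [16] decide pairwise reachability for scope-safe higher-order programs that create locks and thread identifiers. Kenter [9] also treats reachability with lock creation. To our knowledge, Mascle's thesis [11] decides state reachability for DLSS with global variables whose writer changes boundedly often, a restriction incomparable with ours. We know of no earlier decision procedure for liveness with both joins and lock creation.

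Several ingredients below are borrowed. Reading fairness off the limit tree, guessing local orders, and right-resetting automata come from [12]. Our precedence constraints are variants of those in [5, 7, 8, 10]. We also use the breakpoint construction [13], the claim-and-challenge technique for pushdown games [15], and a version of the lock handshake of [7].

*Structure of the paper.* Section 2 gives the model and the results. Sections 3 to 5 prove the upper bound. The appendix contains the remaining proofs, including the lower bounds.

## 2 Definitions and results

A system has a finite set of *variables*, divided into lock variables and cell variables. Their total number $k\ge2$ is the *arity*. A *substitution* $\sigma$ maps each variable to a variable of the same sort or to $\mathsf{new}$, in such a way that no lock variable has two preimages. The operations are
$$\mathsf{get}_x,\quad \mathsf{rel}_x,\quad \mathsf{write}_y(b),\quad \mathsf{read}_y(b),\quad \mathsf{bind}(\sigma),\quad \mathsf{spawn}(p,\sigma),$$
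where $x$ is a lock variable, $y$ a cell variable, $b\in\{0,1\}$, and $p$ a control state. With $\mathsf{bind}$ a thread reassigns its own variables. We write $\mathsf{nop}$ for $\mathsf{bind}(\mathrm{id})$.

A *system* is a pushdown automaton with rules $(p,\gamma)\xrightarrow{a}(p',w)$, where $|w|\le2$. Each action $a\in\Sigma$ carries an operation. The bottom symbol $\gamma_0$ is never removed. The first thread starts in a given initial state, and a thread created by $\mathsf{spawn}(p,\sigma)$ starts in $p$, both with stack $\gamma_0$. After padding with unused variables, the pushdown DLSS of [12] are systems with no cells and no $\mathsf{bind}$ other than $\mathsf{nop}$.

**Trees.** An *action tree* is a finite or infinite tree $\tau\subseteq\{0,1\}^*$ whose leaves are labeled $\bot$ and whose other nodes, the *events*, are labeled by actions. A spawn event $\nu$ has children $\nu0$ and $\nu1$. Every other event has only the child $\nu0$. A *thread* is a maximal left path. We write $u\le v$ if $u$ is an ancestor of $v$ or equals $v$, and we put $\tau_u=\{v:u\le v\}$.

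A *slot* is a pair $(\nu,z)$ of a node and a variable. Each slot is either *fresh* or the *heir* of a slot of the parent node:

- The slots of the root are fresh.
- If $\nu$ is $\mathsf{bind}(\sigma)$, then $(\nu0,z)$ is an heir of $(\nu,\sigma(z))$, or is fresh if $\sigma(z)=\mathsf{new}$. The same holds for $(\nu1,z)$ if $\nu$ is $\mathsf{spawn}(p,\sigma)$.
- If $\nu$ is any event other than a bind, then $(\nu0,z)$ is an heir of $(\nu,z)$.

A fresh slot creates an *object*, a lock or a cell, which is designated by this slot and its iterated heirs. The node of the fresh slot is the *origin* of the object. A lock has at most one slot at each node. A get, release, write or read on $z$ at $\nu$ *acts on* the slot $(\nu,z)$ and on its object.

**Runs.** A configuration is a finite action tree with a pushdown configuration at each leaf. A run starts from the one-node tree. A step applies a rule at a leaf and turns the leaf into an event, provided the operation is *enabled*:

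- a get requires that no thread holds the lock;
- a release requires that this thread holds the lock;
- a write requires that the cell has not been written;
- $\mathsf{read}_y(b)$ requires that the cell has been written with $b$;
- $\mathsf{bind}(\sigma)$ requires $\sigma(x)=x$ whenever this thread holds the lock of $x$;
- a spawn is always enabled.

The *limit* of a run is the action tree formed by all its events. An infinite run is *fair* if every thread that can move infinitely often does move infinitely often. A finite run is fair if no thread can move at its end.

**Objectives.** An *objective* is a nondeterministic parity tree automaton over action trees, with priorities in $\{1,\dots,d\}$. A branch is accepting if the largest priority occurring infinitely often is even. The *verification problem* asks whether the objective accepts the limit of some fair run of the system. We write $n$ for the size of the input. In [12] an action labels the node it produces; moving labels by one node changes an objective only polynomially.

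**Definition 1.** An action tree is *well nested* if it satisfies the following conditions.

**N1.** Each node $\nu$ has a word $H(\nu)$ of lock variables, empty at the first node of a thread and evolving along the thread as follows. A $\mathsf{get}_x$ appends $x$, which must be absent. A $\mathsf{rel}_x$ removes $x$, which must be the last letter. Other operations preserve the word, and a bind must fix its letters.

The release that removes the letter appended by a get $g$ is its *match* $\bar g$. A get without a match is *final*.

**N2.** If $w$ writes a cell with origin $o$, then every get $g$ with $o\le g<w$ has a match, and $\bar g<w$.

A system is well nested if the trees of all its reachable configurations are. The limits of its runs are then well nested too.

On runs, N1 is the usual nested locking. Since N2 is vacuous without cells, every nested DLSS is well nested.

**Theorem 2.** *The verification problem for well-nested systems reduces in time $2^{O(k\log k)}n^{O(1)}$ to solving a parity game with at most $d+4$ priorities. Consequently:*

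1. *It is Exptime-complete, and solvable in time $2^{O(k\log k)}n^{O(1)}+2^{O(d)}$.*
2. *It is solvable in time $2^{O(k\log k)}n^{O(1)}$, hence in Ptime for each fixed arity, with no bound on $d$.*

Item 1 uses the theorem that parity games with $N$ vertices and at most $\log_2N$ priorities are solvable in time polynomial in $N$ [2]. Item 2 uses the recent theorem that all parity games are solvable in deterministic polynomial time. For this see the preprint [4, Theorem 1], which builds on work of OpenAI and also credits Hajiaghayi and Mittal. Nothing but item 2 depends on that theorem.

A *system with joins* also has handle variables, which count towards the arity and are passed by substitutions. A spawn may store the handle of the new thread in variables of the parent and of the child. There are three more operations:

- $\mathsf{exit}$ terminates the thread, and is enabled if it holds no lock;
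- $\mathsf{join}_h$ is enabled if $h$ names a thread that has exited;
- $\mathsf{joinall}$ is enabled if all children spawned so far by this thread have exited.

Thus a thread can join a child, a sibling, an ancestor, or any other thread whose handle it has received.

**Corollary 3.** *Theorem 2 holds for well-nested systems with joins. In particular, it holds for nested pushdown DLSS with joins, with no condition on where joins occur.*

The dependence on the arity is optimal up to the constant in the exponent.

**Theorem 4.** *There is $\varepsilon>0$ such that no deterministic Turing machine solves the verification problem in time $2^{\varepsilon k\log k}n^{O(1)}$. This holds already for nested finite-state DLSS, without cells or joins, and for objectives with one priority.*

None of the hypotheses can be omitted.

**Theorem 5.** *The verification problem is undecidable for each of the following classes:*

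*(a) systems satisfying N1, with no condition on writes;*

*(b) DLSS in which each thread makes at most one release out of stack order;*

*(c) nested DLSS with joins, if a thread may exit while holding a lock, which then stays taken.*

*This holds for finite-state systems whose arity and number of steps per thread are bounded by absolute constants.*

The threads in (b) have bounded lock chains. So Kahlon's decidability result for two threads with bounded lock chains [6] does not extend to DLSS.

## 3 Characterizing schedulable trees

A *schedule* of an action tree lists all its events in a finite or $\omega$-sequence, so that each event comes after its parent and is enabled at its turn.

Fairness does not depend on the schedule. At a leaf $\nu$ of a well-nested tree $\tau$, call the following operations *blocked*:

- a get of a lock that has a final get in $\tau$;
- $\mathsf{rel}_x$ with $x$ not in $H(\nu)$, and a bind that does not fix all letters of $H(\nu)$;
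- a write to a cell that is written in $\tau$;
- a read of $b$ from a cell that is not written with $b$ in $\tau$.

**Proposition 6.** *A run with a well-nested limit is fair if and only if, at every leaf of the limit, all applicable rules carry blocked operations.*

The *precedence graph* $G(\tau)$ has the events as vertices, and four kinds of edges:

- a *tree edge* from an event to each child that is an event;
- a *read edge* from a write to each read of the same cell;
- a *lock edge* $\bar g\to g'$ whenever $g<g'$ are gets of the same lock and $g$ is matched;
- a *last edge* from each release of a lock to a final get of that lock.

A graph is *finitary* if it is acyclic and each vertex is reachable from only finitely many vertices. A countable graph is finitary exactly when its vertices can be listed in a finite or $\omega$-sequence with all edges going forward. By König's lemma, a graph with finite in-degrees is finitary exactly when it has no infinite backward walk $v_0\leftarrow v_1\leftarrow\cdots$.

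**Lemma 7.** *A well-nested tree $\tau$ has a schedule if and only if:*

**S1.** *Each lock has at most one final get, each cell has at most one write, and each read returns a value written to its cell in $\tau$.*

**S2.** *The graph $G(\tau)$ is finitary.*

*Proof.* A schedule forces S1 and puts every edge of $G(\tau)$ forward, so the conditions are necessary.

Assume S1 and S2. Let $\leadsto$ be the reflexive and transitive closure of the tree and read edges. By S2 it is a partial order, and each set $P(v)=\{u:u\leadsto v\}$ is finite.

**Claim 1.** *Let $g$ be a get. If $u\in\tau_g$, $v\notin\tau_g$ and $u\leadsto v$, then $g$ is matched and $\bar g\leadsto v$.*

A path from $u$ to $v$ leaves $\tau_g$ by a read edge, from a write $w\in\tau_g$ to a read outside $\tau_g$. The origin $o$ of the cell is an ancestor of both, so $o<g<w$. By N2, $\bar g<w\leadsto v$. This proves the claim.

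For a matched get $g$, define its *body* and its *entry set* by
$$B(g)=P(\bar g)\cap\tau_g,\qquad E(g)=P(\bar g)\setminus\tau_g .$$
We will execute all of $E(g)$ before $g$, and then execute $B(g)$ without interruption.

**Claim 2.** *The set $E(g)$ is downward closed for $\leadsto$. Every get $g'\in B(g)$ is matched, and satisfies $P(\bar g')\subseteq P(\bar g)$ and $B(g')\subseteq B(g)$. If moreover $g'\ne g$, then $g$ and $g'$ act on different locks.*

Suppose $u\leadsto v$ with $v\in E(g)$ and $u\in\tau_g$. Claim 1 gives $\bar g\leadsto v\leadsto\bar g$ with $v\neq\bar g$, which is impossible. So $E(g)$ is downward closed.

Let $g'\in B(g)$ be a get. If $\bar g\in\tau_{g'}$, then $g\le g'<\bar g$ lie on one thread, and N1 gives a match $\bar g'\le\bar g$. Otherwise Claim 1 gives a match with $\bar g'\leadsto\bar g$. The inclusions follow in both cases. If $g'\neq g$ acted on the same lock as $g$, the lock edge $\bar g\to g'$ would close a cycle. This proves the claim.

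Let $G'$ consist of the tree, read and last edges, together with *entry edges* $u\to g$ for all matched gets $g$ and all $u\in E(g)$.

**Claim 3.** *The graph $G'$ is finitary.*

Its in-degrees are finite by S2. Consider the finite sets
$$W(v)=P(v)\cup\bigcup\{E(g): g\text{ a matched get},\ g\le v\}.$$
Note that $v\in W(v)$. We show that every tree, read or entry edge $u\to v$ satisfies
$$W(u)\subseteq W(v)\setminus\{v\}.\tag{1}$$
Put $Z=P(v)\setminus\{v\}$ for a tree or read edge, and $Z=E(v)$ for an entry edge. In both cases $Z$ is downward closed, contains $u$, and is contained in $W(v)\setminus\{v\}$. Hence $P(u)\subseteq Z$.

Now let $g\le u$ be a matched get. If $g\le v$, then $E(g)\subseteq W(v)\setminus\{v\}$ by definition. Otherwise it suffices to show $\bar g\in Z$, since then $E(g)\subseteq P(\bar g)\subseteq Z$.

- For a tree or read edge, Claim 1 gives $\bar g\leadsto v$. Also $\bar g\ne v$, because $v\notin\tau_g$.
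- For an entry edge we have $u\notin\tau_v$, hence $g\notin\tau_v$. So $\tau_g$ and $\tau_v$ are disjoint. Claim 1 applied to $u\leadsto\bar v$ gives $\bar g\leadsto\bar v$, and thus $\bar g\in E(v)$.

This proves (1). It follows that an infinite backward walk in $G'$ must use infinitely many last edges.

Next, no tree, read or entry edge leaves $\tau_f$ when $f$ is a final get. For tree and read edges this is Claim 1. For an entry edge $u\to g$ with $u\in\tau_f$, Claim 1 gives $\bar g\in\tau_f$, so $f$ and $g$ are comparable. If $g<f$, then $f\in B(g)$, contrary to Claim 2. So $g\in\tau_f$.

Hence the part of the walk between two consecutive last edges is a path from a final get to one of its descendants. Replacing each such part by tree edges gives an infinite backward walk in $G(\tau)$. This contradicts S2 and proves the claim.

We now build the schedule. A matched get is *open* if it has been executed and its match has not. Minimality below refers to reachability in $G'$. While unexecuted events remain, apply one of two rules.

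1. If no get is open, let $e$ be the first unexecuted event in breadth-first order. Among the unexecuted events from which $e$ is reachable in $G'$, execute a minimal one.
2. Otherwise, let $g$ be the most recently executed open get. Among the unexecuted events of $B(g)$, which include $\bar g$, execute a minimal one.

By Claim 2 and induction, the bodies of the open gets form a decreasing chain in the order of execution. So the event chosen by rule 2 lies in the body of every open get.

Each event is executed after all its $G'$-predecessors. This is clear for rule 1. Let $v\in B(g)$ be chosen by rule 2. By Claim 2 it is not a final get, so no last edge enters it. Its other predecessors lie in $P(\bar g)=E(g)\cup B(g)$, where for entry edges we use Claim 2 again. Those in $E(g)$ were executed before $g$. Those in $B(g)$ have been executed by minimality of $v$.

Each event is enabled at its turn. For reads and writes this follows from S1 and the read edges, and for releases and binds from N1. Let $v$ be a get of a lock $\ell$. No open get acts on $\ell$, by Claim 2. If $\ell$ has a final get $f\neq v$, then $v$ is matched by S1, and the edge $\bar v\to f$ shows that $f$ has not been executed. So $\ell$ is free.

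Finally, suppose rule 1 opens a get $g$. By Claim 2, all events executed until no get is open lie in the finite set $B(g)$. So the construction either terminates or applies rule 1 infinitely often. By Claim 3, each $e$ is chosen in rule 1 only finitely often before it is executed. Hence all events are executed. ∎

## 4 Recognizing schedulable trees

Edges of $G(\tau)$ connect distant nodes, and unboundedly many of them may cross one edge of the tree. We replace $G(\tau)$ by a graph with $O(k)$ vertices per node and only local edges.

**Annotations.** Call writes and final gets *closing* events. A well-nested tree satisfying S1 has a *correct annotation*. At a node $\nu$ it records $H(\nu)$, the fresh slots, and the set $M(\nu)$ of letters of $H(\nu)$ that were appended by matched gets. At a slot $s$ it records:

- a status $\mathit{st}(s)$, which is $b$ for a cell written with $b$, is $1$ for a lock with a final get, and is $\mathit{none}$ otherwise;
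- a bit $\mathit{cl}(s)$, saying that a closing event acts on $s$ or on an iterated heir of $s$;
- a bit $\mathit{use}(s)$, saying that $\mathit{st}(s)\neq\mathit{none}$ and that a closing event or a release acts on $s$ or on an iterated heir of $s$.

A cell slot $(\nu,y)$ also has a counter. Let $o$ be the origin of the cell, and consider the gets $g$ with $o\le g<\nu$ that have no match strictly above $\nu$. The counter is their number if they all belong to the thread of $\nu$, and is $\infty$ otherwise.

Under N1, counters are at most $k$ or $\infty$, and are computed from the top down. A fresh slot has counter $0$. Along a thread, a get increments a finite counter and a release decrements a finite positive one. On passing to a right child, nonzero counters become $\infty$. Condition N2 says that every write acts on a slot with counter $0$.

Now take any action tree. An assignment of such data to its nodes and slots is a *consistent annotation* if it obeys the following local rules.

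**A1.** Fresh slots, the words $H(\nu)$ and the counters are computed as above, and N1 and N2 hold.

**A2.** A letter $x$ of $H(\nu)$ is in $M(\nu)$ iff $\nu$ is $\mathsf{rel}_x$, or $\nu$ is an event and $x\in M(\nu0)$. In the rules and the graph below, a $\mathsf{get}_x$ at $\nu$ counts as final iff $x\notin M(\nu0)$.

**A3.** Heirs inherit the status. A final get acts on a slot of status $1$. A write or read of $b$ acts on a slot of status $b$.

**A4.** The bit $\mathit{cl}(s)$ equals the integer sum of $\mathit{cl}(s')$ over the heirs $s'$ of $s$, plus $1$ if a closing event acts on $s$. For fresh $s$, we have $\mathit{cl}(s)=1$ iff $\mathit{st}(s)\ne\mathit{none}$.

**A5.** We have $\mathit{use}(s)=1$ iff $\mathit{st}(s)\ne\mathit{none}$ and one of the following holds: $\mathit{cl}(s)=1$, a release acts on $s$, or some heir $s'$ has $\mathit{use}(s')=1$.

**Wires.** A consistent annotation defines a *wire graph* $\widehat G$. Its vertices are:

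- $\mathit{now}(\nu)$ for each node;
- $\mathit{down}(s)$ for each slot, and $\mathit{up}(s)$ if $\mathit{use}(s)=1$;
- $\mathit{after}(s)$ for each lock slot, and $\mathit{back}(\nu,x)$ if $x\in M(\nu)$.

There are at most $4k+1$ vertices per node. The following edges are present whenever both endpoints exist.

| Situation | Edges |
|---|---|
| $\nu'$ is a child of $\nu$ | $\mathit{now}(\nu)\to\mathit{now}(\nu')$ |
| $\nu$ is an event, $x$ a lock variable | $\mathit{back}(\nu0,x)\to\mathit{back}(\nu,x)$ |
| $s'$ is an heir of $s$ | $\mathit{up}(s')\to\mathit{up}(s)$, $\ \mathit{down}(s)\to\mathit{down}(s')$, $\ \mathit{after}(s)\to\mathit{after}(s')$ |
| $s$ is fresh | $\mathit{up}(s)\to\mathit{down}(s)$ |
| a write or release $\nu$ acts on $s$ | $\mathit{now}(\nu)\to\mathit{up}(s)$ |
| a read or final get $\nu$ acts on $s$ | $\mathit{down}(s)\to\mathit{now}(\nu)$ |
| $\nu$ is $\mathsf{rel}_x$ | $\mathit{now}(\nu)\to\mathit{back}(\nu,x)$ |
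| $\nu$ is $\mathsf{get}_x$ | $\mathit{after}(\nu,x)\to\mathit{now}(\nu)$, $\ \mathit{back}(\nu0,x)\to\mathit{after}(\nu0,x)$ |

The wires carry the precedence edges. They also verify the annotation, because predicting an event that never occurs creates an infinite backward walk.

**Lemma 8.** *An action tree is well nested and satisfies S1 and S2 if and only if it has a consistent annotation whose wire graph is finitary.*

It remains to recognize finitary graphs. A graph is *laid over* $\tau$ if its vertices are partitioned into finite sets $V_\nu$, for $\nu\in\tau$, and each edge lies within one $V_\nu$ or between the sets of a parent and a child.

A *local ordering* consists of strict total orders on each $V_\nu$ and on each $V_\nu\cup V_{\nu'}$ with $\nu'$ a child of $\nu$. The orders must agree where they overlap, and each edge must go from a smaller to a larger vertex. A local ordering determines sets $R(\nu)\subseteq V_\nu$. The set at the root is empty, and for a child $\nu'$ of $\nu$,
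$$R(\nu')=\begin{cases}V_{\nu'}&\text{if }R(\nu)=\emptyset,\\ \{u\in V_{\nu'}: u\text{ is smaller than some }v\in R(\nu)\}&\text{otherwise.}\end{cases}$$

**Lemma 9.** *A graph laid over $\tau$ is finitary if and only if it has a local ordering for which $R$ is empty infinitely often on every infinite branch.*

**Proposition 10.** *In time $2^{O(k\log k)}n^{O(1)}$ one can build a nondeterministic Büchi tree automaton with $2^{O(k\log k)}$ states that accepts exactly the well-nested action trees that have a schedule. In every accepting run, the state at a leaf determines the operations blocked there.*

*Proof.* The state at $\nu$ consists of the annotation of $\nu$ and its slots, an order on the wire vertices at $\nu$, and the set $R(\nu)$. This takes $O(k\log k)$ bits. Transitions check A1–A5, choose the orders between parent and children, check that edges increase, and update $R$. The Büchi states are those with $R=\emptyset$. Correctness follows from Lemmas 7, 8 and 9.

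The proof of Lemma 8 shows that the annotation in an accepting run is the correct one. So $H$ and $\mathit{st}$ determine the blocked operations. ∎

## 5 From pushdown threads to parity games

We use a standard way of merging a Büchi condition into a parity condition. Remember the largest priority $m$ seen since the previous Büchi visit. Emit $m+2$ at each Büchi visit, and emit $1$ elsewhere. With $d$ priorities, this multiplies the size by $O(d)$ and gives $d+2$ priorities.

A pushdown tree automaton is *right-resetting* [12] if every right child starts with the stack $\gamma_0$.

**Proposition 11.** *Nonemptiness of right-resetting parity pushdown tree automata with $d$ priorities reduces in polynomial time to solving a parity game with $d+2$ priorities.*

*Proof of Theorem 2.* Take the product of the automaton of Proposition 10, the objective, and the system. The system component applies its rules along left edges, and starts the spawned state with stack $\gamma_0$ at right children. A leaf is accepted if both tree automata accept it and all applicable rules of the system carry blocked operations.

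By Propositions 6 and 10, the product accepts exactly the limits of fair runs that satisfy the objective. It is right-resetting. After merging the acceptance conditions, it has size $2^{O(k\log k)}n^{O(1)}$ and $d+2$ priorities. Proposition 11 gives the required game.

For item 1, pad the game to at least $2^{d+4}$ vertices and apply [2]. We may assume $d\le n+1$, so the problem is in Exptime. Hardness holds already for nested DLSS [12]. For item 2, apply [4]. ∎

## 6 Conclusions

Joins on arbitrary handles and well-nested write-once variables can be added to nested pushdown DLSS without raising the cost of verification. In both the original and the extended model, the dependence on the arity is $2^{\Theta(k\log k)}$.

The proof of Lemma 7 uses N2 only through Claim 1: information leaves the subtree of an acquisition only after the matching release. This suggests looking for other primitives with the same property. Our results do not cover variables that can be overwritten, or non-blocking tests of whether a cell has been written.

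## A Fairness and joins

*Proof of Proposition 6.* Regard a finite run as repeating its last configuration forever. The threads that move finitely often are those ending in a leaf of the limit. There are finitely many rules, so it suffices to show that an operation at such a leaf is enabled infinitely often exactly when it is not blocked.

For operations other than gets, enabledness eventually stabilizes, and the statement is immediate. A lock with a final get is eventually taken forever. Any other lock is released after each acquisition, so it is free infinitely often. ∎

*Proof of Corollary 3.* Turn handle variables into cell variables, and add four cell variables $\mathit{self},\mathit{all},t,t'$. Record in the control state how many locks the thread holds and whether it has spawned a child. Replace each spawn by four steps:

1. Bind $t$ and $t'$ to new cells.
2. Spawn the child, passing $t$ as its $\mathit{self}$ and as its own handle.
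3. Spawn a helper that executes $\mathsf{read}_{\mathit{all}}(1);\ \mathsf{read}_t(1);\ \mathsf{write}_{t'}(1)$. For the first child, omit the first read.
4. Bind $\mathit{all}$ to $t'$, and bind the variables that receive the child's handle to $t$.

Replace $\mathsf{exit}$ by a terminal $\mathsf{write}_{\mathit{self}}(1)$, available only when no lock is held. Replace $\mathsf{join}_h$ by $\mathsf{read}_h(1)$. Replace $\mathsf{joinall}$ by $\mathsf{read}_{\mathit{all}}(1)$, or by $\mathsf{nop}$ if there is no child.

The gets between the origin of a cell $t$ and its write belong to the child, and are released before it exits. There are no gets between the origin of a cell $t'$ and its write. So the new system is well nested.

The four steps are always enabled. By induction on the number of children, a cell $t'$ is written only after the corresponding child and all earlier children have exited, and in a fair run it is then eventually written. Hence erasing the auxiliary steps of a fair run gives a fair run of the original system. Conversely, a fair run of the original system lifts to a fair run by executing auxiliary steps as early as possible.

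The objective is adapted to skip auxiliary nodes and helper subtrees. The arity grows by four, the size grows polynomially, and the priorities are unchanged. ∎

## B Recognizing schedulable trees

*Proof of Lemma 8.* Consider first the correct annotation of a well-nested tree satisfying S1. A path of $\widehat G$ between two $\mathit{now}$ vertices, with no $\mathit{now}$ vertex inside, has one of three forms.

- It is an edge from a parent to a child.
- It starts at a write, or at a release of a lock that has a final get. It follows $\mathit{up}$ vertices to the fresh slot of the object, and then $\mathit{down}$ vertices to a read or to the final get.
- It starts at a match $\bar g$, follows $\mathit{back}$ vertices to the node $g0$, and then follows $\mathit{after}$ vertices to a get $g'>g$ of the same lock.

Every edge of $G(\tau)$ arises in this way. For lock edges, this uses that a lock has only one slot at $g0$. Apart from edges to the $\mathit{now}$ vertices of leaves, which are sinks, these paths therefore represent exactly the edges of $G(\tau)$.

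Suppose that $\tau$ is well nested and satisfies S1 and S2. Its correct annotation is consistent, and $\widehat G$ has finite in-degrees. An infinite backward walk through infinitely many $\mathit{now}$ vertices would give one in $G(\tau)$. So it suffices to exclude walks that avoid $\mathit{now}$ vertices.

Going backward, $\mathit{down}$ and $\mathit{after}$ wires move towards the root, so such a walk eventually stays in $\mathit{up}$ vertices or in $\mathit{back}$ vertices. A $\mathit{back}$ wire ends at the matching release. Each object has finitely many $\mathit{up}$ vertices, since a cell has at most one write and, by S2, a lock with a final get has finitely many releases. Thus $\widehat G$ is finitary.

Conversely, take a consistent annotation with finitary $\widehat G$. The tree is well nested by A1.

If a letter $x$ of $H(\nu)$ is eventually removed, then $x\in M(\nu)$ by A2. If $x\in M(\nu)$ is never removed, A2 yields an infinite backward walk of $\mathit{back}$ vertices. So $M$ is correct, and the gets counted as final are the final gets.

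By A4, a closing event forces $\mathit{cl}=1$ from its slot up to the fresh slot of its object. Two closing events on one object would force a value of at least $2$, so there is at most one. Suppose $\mathit{cl}(s)=1$. Then $\mathit{st}(s)\neq\mathit{none}$ by A3 and A4, and $\mathit{use}(s)=1$ by A5. Following heirs with $\mathit{cl}=1$ must lead to a closing event, since otherwise we get an infinite backward walk of $\mathit{up}$ vertices. So $\mathit{cl}$ is correct.

By A3 and A4, the statuses are then correct and S1 holds. The same walk argument, applied to A5, shows that $\mathit{use}$ is correct. The annotation is thus the correct one. Every edge of $G(\tau)$ is represented by a path of $\widehat G$, and S2 follows. ∎

*Proof of Lemma 9.* If the graph is finitary, number its vertices injectively by natural numbers that increase along edges, and take the induced local ordering. Along a branch, the largest number in $R$ strictly decreases as long as $R$ stays nonempty. So $R$ is empty infinitely often.

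Conversely, fix a local ordering with the stated property. Two finite total orders that agree on their intersection have a common total extension. Adding nodes one at a time, the local orders within any finite prefix of $\tau$ therefore extend to one total order. Hence the graph is acyclic. Moreover, if there is a nonempty path from $u$ to $v$, then $u$ is smaller than $v$ in every local order containing both.

In-degrees are finite, so it remains to exclude an infinite backward walk. Such a walk repeats no vertex. Its projection to $\tau$ thus visits each node finitely often, and at each step stays in place or moves to an adjacent node.

Let $\nu_0$ be a visited node of least depth. After its last visit to $\nu_0$, the projection enters a child $\nu_1$ and stays in $\tau_{\nu_1}$. After its last visit to $\nu_1$ it enters a child $\nu_2$, and so on. Let $v_j\in V_{\nu_j}$ be the vertex of the last visit to $\nu_j$. There is a path from $v_{j+1}$ to $v_j$, so $v_{j+1}$ is smaller than $v_j$.

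Choose $j$ with $R(\nu_j)=\emptyset$. By induction, $v_i\in R(\nu_i)$ for all $i>j$. So $R$ is empty only finitely often on this branch, a contradiction. ∎

## C Pushdown threads

*Proof of Proposition 11.* After forgetting input letters, a rule for a state $q$ and top symbol $\gamma$ is of one of two kinds. It either accepts at a leaf, or sends a state $q_1$ to the left child and replaces $\gamma$ by a word $w$ with $|w|\le2$. In the second case it may also start a right child in $(q_r,\gamma_0)$. Let $\Omega$ be the priority function.

Consider a node of a run with configuration $(q,\gamma u)$. Its *stretch* is the left path from it, up to and excluding the first node with stack $u$. If that node exists and has state $q'$, the stretch has *type* $(q',m)$, where $m$ is the largest priority on the stretch. Otherwise the stretch is the whole left path and has type $*$. Put $i\cdot(q',m)=(q',\max(i,m))$ and $i\cdot *=*$.

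Positions of the game are triples $(q,\gamma,\theta)$, where $\theta$ is a type. The initial position consists of the initial state, $\gamma_0$ and $*$. At $(q,\gamma,\theta)$, Eve chooses a rule for $(q,\gamma)$. A leaf rule is allowed only if $\theta=*$, and then she wins. For other rules she offers positions to Adam as follows.

- If $w$ is empty, she must have $\theta=(q_1,\Omega(q))$, and she offers nothing.
- If $w=\gamma_1$, she offers one position $(q_1,\gamma_1,\theta_1)$ with $\theta=\Omega(q)\cdot\theta_1$.
- If $w=\gamma_1\gamma_2$, she has two options. If $\theta=*$, she may offer $(q_1,\gamma_1,*)$. Alternatively, she offers two positions $(q_1,\gamma_1,(q_2,m))$ and $(q_2,\gamma_2,\theta_2)$ with $\theta=\max(\Omega(q),m)\cdot\theta_2$. Moving to the second of them is a *skip*.

If the rule starts a right child, she also offers $(q_r,\gamma_0,*)$. Adam chooses an offered position, and a player who cannot move loses. A skip has priority $\max(\Omega(q),m)$, and other moves have priority $\Omega(q)$. Eve wins an infinite play if it satisfies the parity condition and visits type $*$ infinitely often. Merging these two conditions gives a parity game of polynomial size with $d+2$ priorities.

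Given an accepting run, Eve plays its rules and the true types. An infinite play then follows a branch of the run. Its priorities are the maxima of consecutive finite blocks of that branch, so the parity condition holds. A move between two positions of types other than $*$ strictly shortens a finite stretch, so $*$ occurs infinitely often. Thus Eve wins.

Conversely, unfold a winning strategy into a tree of positions. Cut this tree into components at the moves to right children. Each component has a root of type $*$.

Within a component, the subtree below a position of type $(q',m)$ contains no position of type $*$. Since the strategy is winning, this subtree is finite by König's lemma. By induction, its rules listed in preorder, with skips taken second, form a stretch of type $(q',m)$.

The positions of type $*$ in a component form a single path, which is infinite or ends with a leaf rule. All other positions lie in finite subtrees hanging to the left of this path. So the preorder listing of the component is a complete left path of a run. Attaching these paths at the right children gives a run of the automaton.

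An infinite branch of this run determines a play consistent with the strategy. In a component that the branch leaves by a right turn, the play goes to the position of that turn. In a component that the branch never leaves, the play follows the path of type $*$. The priorities of the play are again the maxima of consecutive finite blocks of the branch. Hence the run is accepting. ∎

## D Lower bounds

In both proofs, each thread program ends with a distinguished action $\mathsf{done}$. This is a $\mathsf{nop}$, or an $\mathsf{exit}$ in Theorem 5(c). The objective says that the tree is finite and every thread has executed $\mathsf{done}$. It needs only the priority $1$. A run satisfying it is called *complete*, and is necessarily fair.

Both proofs use a *generator*, a finite-state program that only spawns threads. To obtain new objects or rename its variables, a generator spawns its own continuation with a suitable substitution and then finishes. So no $\mathsf{bind}$ other than $\mathsf{nop}$ is needed.

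### Proof of Theorem 4

By the time hierarchy theorem, there is a language $L$ decidable in time $2^{O(m)}$ but not in time $O(2^m)$, where $m$ is the input length. Deterministic time $2^{O(m)}$ equals alternating space $O(m)$ [3]. So $L$ is accepted by an alternating machine with binary branching and one binary tape of length $Cm$, for a constant $C$.

Let $r$ be least with $r\lfloor\log_2r\rfloor\ge Cm$. Then $r\log r=O(m)$. View the tape as $r$ registers with values in $\{1,\dots,r\}$. We build in polynomial time a nested DLSS of arity $O(r)$ that has a complete run exactly when the machine accepts.

*Testing acyclicity.* Consider the nested thread
$$\mathit{link}(x;x',x''):\quad \mathsf{get}_x;\ \mathsf{get}_{x'};\ \mathsf{rel}_{x'};\ \mathsf{get}_{x''};\ \mathsf{rel}_{x''};\ \mathsf{done}.$$
It represents the edges $x\to x'$ and $x\to x''$ between locks. The version $\mathit{link}(x;x')$ omits $x''$.

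Suppose each lock is the first argument of at most one link. Then finitely many links can all finish exactly when their graph is acyclic. Indeed, on a cycle each final get would have to precede the next one. In an acyclic graph, the links can be executed one after another in topological order of their first arguments.

*Building graphs.* The generator builds a graph on abstract *points*. It keeps a point $p$ in two variables $\mathit{in}_p$ and $\mathit{out}_p$, and has three procedures.

- To create $p$, it creates both locks and spawns $\mathit{link}(\mathit{in}_p;\mathit{out}_p)$.
- To add an edge $p\to q$, it creates a lock $o$, spawns $\mathit{link}(\mathit{out}_p;o,\mathit{in}_q)$, and replaces $\mathit{out}_p$ by $o$.
- To fork, it creates locks $o'_p,o''_p$ and spawns $\mathit{link}(\mathit{out}_p;o'_p,o''_p)$ for each point $p$ that it keeps. It then spawns two generators with the same $\mathit{in}$ locks. One uses the $o'_p$ as its $\mathit{out}$ locks, and the other uses the $o''_p$.

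No lock is a first argument twice. The locks of a point $p$ form a tree directed away from $\mathit{in}_p$, and an edge $p\to q$ becomes an edge from this tree to $\mathit{in}_q$. So the graph on locks is acyclic exactly when the graph on points is.

*Storing values.* The generator first creates points $e_0\to e_1\to\dots\to e_r$, which it keeps throughout. It keeps one further point for each register. To *assert* that a point $p$ has value $j$, it adds the edges $e_{j-1}\to p\to e_j$.

If two values $j<j'$ are asserted for $p$, there is a cycle through $p$, $e_j$ and $e_{j'-1}$. If each point receives only one value, the graph is acyclic: place $e_j$ at $j$ and the points of value $j$ at $j-\frac12$.

*Simulating the machine.* The generator asserts the initial values of the registers. It keeps the machine state and the head position in its control state. To simulate a step, it guesses and asserts the value of the register under the head. It then chooses a transition in an existential state, or forks in a universal state. Next it replaces the point of that register by a new point and asserts the updated value. It finishes in an accepting state, and stops without $\mathsf{done}$ in a rejecting one.

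Generators never wait for links. So a complete run exists exactly when there is a finite accepting computation tree in which all guesses are correct.

The system has size polynomial in $m$ and arity $k=O(r)$. Hence $k\log k\le C'm$ for a constant $C'$. With $\varepsilon=1/(2C')$, an algorithm as in the statement would decide $L$ in time $2^{m/2}m^{O(1)}$, a contradiction. ∎

### Proof of Theorem 5

We reduce from Post's correspondence problem over $\{0,1\}$.

*Comparing two words.* Take four locks $a_0,a_1,b,c$. For $i\in\{0,1\}$ put
$$\alpha_i=\mathsf{get}_c\ \mathsf{rel}_{a_i}\ \mathsf{get}_b\ \mathsf{rel}_c\ \mathsf{get}_{a_i}\ \mathsf{rel}_b,\qquad
\beta_i=\mathsf{get}_{a_i}\ \mathsf{rel}_b\ \mathsf{get}_c\ \mathsf{rel}_{a_i}\ \mathsf{get}_b\ \mathsf{rel}_c .$$
Extend $\alpha$ and $\beta$ to words by concatenation. Consider the two *scripts*
$$A(u)=\mathsf{get}_{a_0}\,\mathsf{get}_{a_1}\ \|\ \alpha_u\ \|\ \mathsf{rel}_{a_0}\,\mathsf{rel}_{a_1},\qquad B(v)=\mathsf{get}_b\ \|\ \beta_v\ \|\ \mathsf{rel}_b,$$
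where each $\|$ is a barrier that the scripts pass together. We claim that both can finish exactly when $u=v$.

After the first barrier, $A$ holds $a_0$ and $a_1$, $B$ holds $b$, and $c$ is free. Suppose the next blocks are $\alpha_i$ and $\beta_j$. Only $A$ can move. It takes $c$, releases $a_i$, and waits for $b$. Now $B$ can move only if $j=i$. In that case the scripts are forced to alternate, two operations at a time, until both blocks end with the locks distributed as at the start. If only one script has a block left, that script gets stuck, because the other keeps its locks at the barrier. The claim follows by induction.

*Signals.* A *signal* is an object $t$ on which we perform at most one $\mathit{send}$ and at most one $\mathit{wait}$. The implementation depends on the case of the theorem.

| Case | $t$ is a | $\mathit{send}(t)$ | $\mathit{wait}(t)$ |
|---|---|---|---|
| (a) | cell | $\mathsf{write}_t(1)$ | $\mathsf{read}_t(1)$ |
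| (b) | lock | $\mathsf{get}_t;\mathsf{rel}_t$ | $\mathsf{get}_t$, never released |
| (c) | lock | $\mathsf{get}_t;\mathsf{rel}_t$ | spawn the thread $\mathsf{get}_t;\mathsf{exit}$, and join it |

In a complete run, the send ends before the wait ends. Conversely, if the whole send is executed before the wait begins, neither of them blocks.

*Distributing the scripts.* Number the steps of each script from $0$, counting barriers, and give each script its own signals $t_0,t_1,\dots$. A separate thread sends $t_0$. For an acquisition of a lock $z$ at step $i$ with its release at step $j$, introduce the worker thread
$$\mathit{wait}(t_i);\ \mathsf{get}_z;\ \mathit{send}(t_{i+1});\ \mathit{wait}(t_j);\ \mathsf{rel}_z;\ \mathit{send}(t_{j+1});\ \mathsf{done}.$$
In our scripts $j>i+1$, so the four signals are distinct. For each of the two barriers, one worker waits for the preceding signals of both scripts and then sends both following signals.

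If all workers finish, the signals force the operations on $a_0,a_1,b,c$ to follow the scripts and to respect the barriers. Hence $u=v$. Conversely, a joint execution of the scripts lets all workers finish: perform each step together with its wait and its send, without interruption.

*Generating the workers.* Given pairs of words $(u_i,v_i)$, the generator guesses a nonempty sequence of indices. It produces $A(u)$ and $B(v)$ step by step, where $u$ and $v$ are the corresponding concatenations. It spawns the worker of a barrier when it produces the barrier, and the worker of a critical section when it produces the release.

The generator needs to keep the four locks, the current signal of each script, and two signals for each unreleased acquisition. There are at most five such acquisitions, so the arity is bounded by an absolute constant. The generator passes to a new thread after each step, so every thread makes boundedly many steps. Since the generator can run before all workers, a complete run exists exactly when the instance has a solution.

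In cases (a) and (c), all threads satisfy N1. In case (b), the only release out of stack order in a worker is $\mathsf{rel}_z$. So each system belongs to the stated class. ∎
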